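\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\mc}{\mathcal}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Cup product and the Hilbert scheme grading]{Cup product and the Hilbert scheme grading on compactified Jacobians}
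\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hilbert schemes of points on an integral locally planar curve determine a grading on the cohomology of its compactified Jacobian, which splits the perverse filtration. Rennemo, who constructed this grading, asked whether the cup product is homogeneous for it. We prove that this is so if and only if every singular point of the curve is a double point. We also extend Macdonald's presentation of the cohomology ring of a symmetric product to the Hilbert schemes of all such curves.

The main step is a formula for the grading as the commutator of the theta class with a Hecke operator. Together with a dimension bound for punctual Hilbert schemes, it shows that the grading differs from the Lefschetz splitting by exactly $m-2$ homogeneous terms, where $m$ is the largest multiplicity of a singular point.
\end{abstract}

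\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Overview}
Let $C$ be an integral complex projective curve of arithmetic genus $g \ge 1$ with planar singularities. Let $J$ be its compactified Jacobian and $C^{[n]}$ its Hilbert scheme of $n$ points. All (co)homology has rational coefficients. When $C$ is smooth, Macdonald \cite{Mac} described the rings $H^*(C^{[n]})$ in terms of $H^*(J)$. Maulik--Yun \cite{MY} and Migliorini--Shende \cite{MS} extended the additive part of this description to singular $C$, using the \textit{perverse filtration} $P_\bullet H^*(J)$. Rennemo \cite{Ren} then gave a second proof, based on creation and annihilation operators. It yields a canonical splitting
$$H^*(J) = \bigoplus_{k=0}^{2g} D_kH^*(J)$$
of the perverse filtration, called the \textit{$D$-grading}. He asked whether the cup product is homogeneous for this grading \cite[Question 1.4]{Ren}.

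Later work has established several consequences that a positive answer would have. The perverse filtration is multiplicative, by Oblomkov--Yun \cite{OY} for the singularities $x^q = y^p$ and by Maulik--Shen--Yin \cite{MSY} in general. Yuan \cite{Yuan} proved that it is opposite to the Lefschetz filtration of the theta class, as conjectured in \cite[Conjecture 2.17]{MY}. Most recently, Maulik--Shen--Yin \cite[Theorem 0.8]{MSY2} used the Fourier transform and deformation quantization to construct a multiplicative splitting for the compactified Jacobian of any planar singularity.

In this paper we show that the answer to Rennemo's question is nevertheless negative in general, and we determine the curves for which it is positive. We also measure the difference between the $D$-grading and the multiplicative one, and we supply the multiplicative part of Macdonald's theorem for singular curves.

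\subsection{Main theorem}
Let $\theta \in H^2(J)$ be the theta class, and let $\iota: J \to J$ be the involution $F \mapsto F^\vee$.

\begin{thm} \label{thm: main}
    The following conditions are equivalent.\\
    (a) We have $D_kH^*(J) \cup D_lH^*(J) \subset D_{k+l}H^*(J)$ for all $k,l$.\\
    (b) The class $\theta^2$ lies in $D_4H^*(J)$.\\
    (c) The involution $\iota$ preserves the $D$-grading.\\
    (d) We have $D_kH^*(J) = H^k(J)$ for all $k$.\\
    (e) Every singular point of $C$ has multiplicity two.
\end{thm}

For instance, the cup product is inhomogeneous for every integral plane quartic with a triple point.

We deduce Theorem \ref{thm: main} from a formula for the operator $D$ which acts by $k$ on $D_kH^*(J)$. Modifying a sheaf at one varying point of $C$ defines a \textit{Hecke operator} $\Gamma: H^*(J) \to H^{*-2}(J)$; see Definition \ref{defn: Hecke}. Fix a smooth point $x \in C$. Let $\AJ: C^{[n]} \to J$ be the Abel--Jacobi map $Z \mapsto I_Z^\vee(-nx)$, and let $\omega \in H^2(C^{[n]})$ be the class of the divisor of subschemes containing $x$. These give ring homomorphisms
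$$\epsilon_n: H^*(J)[\omega] \to H^*(C^{[n]}).$$
We use the same symbol for a class and for cup product with it.

\begin{thm} \label{thm: operator}
    (a) We have $D = g + [\theta, \Gamma]$.\\
    (b) The operator
    $$\mathbf D := g + [\theta,\Gamma] + \omega \frac{\partial}{\partial \omega} - \omega \Gamma$$
    on $H^*(J)[\omega]$ is diagonalizable, with nonnegative integer eigenvalues. For every $n \ge 0$, the map $\epsilon_n$ induces an isomorphism of rings
    $$H^*(J)[\omega] \Big/ \bigoplus_{k > n} \ker(\mathbf D - k) \xrightarrow{\ \sim\ } H^*(C^{[n]}).$$
\end{thm}

For smooth $C$, part (b) is a restatement of Macdonald's relations. For singular $C$ it determines the ring structure, which the formulas of \cite{MY, MS, Ren} leave open.

Our last result is quantitative. For the rest of the paper, put
$$m := \max\big(2, \ \max_{y \in C} \operatorname{mult}_y C\big).$$
By Yuan's theorem, recalled in \S \ref{subsec: Lefschetz}, the perverse filtration has a splitting $H^*(J) = \bigoplus_k H_{(k)}$ with $\theta H_{(k)} \subset H_{(k+2)}$. We call it the \textit{Lefschetz splitting}, and we write $D^{(0)}$ for the operator acting by $k$ on $H_{(k)}$. Any multiplicative splitting, in particular that of \cite{MSY2}, coincides with it (Lemma \ref{lem: unique}).

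\begin{thm} \label{thm: multiplicity}
    (a) The group $D_kH^j(J) \cong \Gr^P_kH^j(J)$ vanishes unless
    $$k \le j \le \Big(2 - \frac{2}{m}\Big)k.$$
    The upper bound is attained at $(k,j) = (m, 2m-2)$.\\
    (b) We have
    $$D = D^{(0)} + D^{(1)} + \cdots + D^{(m-2)},$$
    where $D^{(s)}$ maps each $H_{(k)}$ to $H_{(k-s)}$. Every one of these terms is nonzero.
\end{thm}

\begin{rmk}
    Rennemo's Abel--Jacobi map is the composition of ours with $\iota$, so his grading is the image of ours under $\iota^*$. This ring automorphism preserves $\theta$ and the perverse filtration. Hence Theorems \ref{thm: main} and \ref{thm: multiplicity} hold in either convention.
\end{rmk}

\subsection{Approach}
When $C$ is smooth, $\Gamma$ is the Pontryagin product with the class of the curve. It completes $\theta$ to an $\mathfrak{sl}_2$-triple in cohomology. On Chow groups it does so only up to the higher Beauville components of the curve class. Polishchuk \cite{Pol} computed the action of those components on tautological cycles. Moonen--Polishchuk \cite{MP} studied the grading on Chow groups that comes from symmetric products, which in general differs from Beauville's.

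The idea of this paper is that for a singular curve, the same corrections already appear in singular cohomology. The multiplicity plays the role of the gonality, and Theorem \ref{thm: multiplicity}(b) is an analogue of the vanishing theorem of Colombo--van Geemen \cite{CvG}.

To see the corrections, we realize the nested Hilbert scheme as a divisor in a projective bundle over the Hecke correspondence. This gives Theorem \ref{thm: operator}. We then compute the action of $D$ on the Chern characters $p_k/k!$ of the Picard bundle, by the method used for Hecke operators on surfaces in \cite{Lehn} and \cite{HMMS}. The first interesting case is
\begin{equation} \label{eq: intro}
    D(\theta) = 2\theta, \qquad D(\theta^2) = 4\theta^2 - 3p_2.
\end{equation}
It remains to decide which $p_k$ vanish. A point of multiplicity $m$ gives a map $\BP^{m-1} \to J$ which detects $p_1, \ldots, p_{m-1}$. The remaining $p_k$ vanish because the fibers of the Hilbert--Chow morphism are too small to support them.

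\subsection{Plan of the paper}
In \S \ref{sec: Hecke} we recall Rennemo's construction, define the Hecke correspondence, and prove the identities that it satisfies. Theorem \ref{thm: operator} is proved in \S \ref{sec: grading}, where we also decompose every monomial in the $p_k$ into $D$-homogeneous parts. The dimension estimates, and with them Theorem \ref{thm: multiplicity}(a), are in \S \ref{sec: bounds}. We prove Theorems \ref{thm: main} and \ref{thm: multiplicity}(b) in \S \ref{sec: mult}. Only the latter depends on \cite{Yuan}, and no proof depends on \cite{MSY, MSY2}.

\section{The Hecke correspondence} \label{sec: Hecke}
We fix notation and state the results that we quote in \S \ref{subsec: background}. The Hecke operator is defined in \S \ref{subsec: Hecke def}, and \S \ref{subsec: identities} contains the Chern class computations used in the rest of the paper.

\subsection{Background and definitions} \label{subsec: background}

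\subsubsection{Families and Gysin maps} \label{subsubsec: Gysin}
Following \cite[\S 2.1]{Ren}, we realize $C$ as the fiber over $0$ of a flat projective family $\mc C \to B$ of integral locally planar curves. Here $B$ is smooth and connected, all the relative Hilbert schemes $\mc C^{[n]}$ are smooth, and $x$ extends to a section through the smooth locus. We shrink $B$ around $0$ whenever convenient, and so ignore line bundles pulled back from $B$. Calligraphic letters denote spaces over $B$, and roman letters denote their fibers over $0$.

If $\mc X$ is proper over $B$, then $H^*(X) = \varinjlim H^*(\mc X_U)$, where $U$ runs over the analytic neighborhoods of $0$. Let $f: \mc X \to \mc Y$ be a morphism of irreducible varieties proper over $B$, with $\mc Y$ smooth. We define $f_*: H^*(X) \to H^*(Y)$ by the equality
$$f_*\alpha \cap [\mc Y_U] = f_*(\alpha \cap [\mc X_U])$$
in Borel--Moore homology. This map satisfies the projection formula and commutes with base change to a projective bundle over $\mc Y$. Its transpose is the refined pullback $f^!: H_*(Y) \to H_*(X)$ of \cite[\S 2.3]{Ren}.

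\subsubsection{The $D$-grading}
Let $i: C^{[n-1]} \hookrightarrow C^{[n]}$ be the map which adds the point $x$. Its image is a Cartier divisor of class $\omega$, and we have $i^*\omega = \omega$ and $\AJ \circ\, i = \AJ$. The nested Hilbert scheme $\mc C^{[n-1,n]}$ is irreducible of dimension $\dim \mc C^{[n]}$ \cite[\S\S 2.3, 6]{Ren}. Let $f_-$ and $f_+$ be its projections to $\mc C^{[n-1]}$ and $\mc C^{[n]}$. Define operators on $\bigoplus_n H_*(C^{[n]})$ by
$$\mu_+[\pt] := i_*, \qquad \mu_-[\pt] := i^!, \qquad \mu_+[C] := f_{+*}f_-^!, \qquad \mu_-[C] := f_{-*}f_+^!.$$
Thus $\mu_+[\pt]\mu_-[\pt]$ is cap product with $\omega$. Let $W_k \subset H_*(C^{[k]})$ be the common kernel of $\mu_-[\pt]$ and $\mu_-[C]$, and put $W := \bigoplus_k W_k$.

\begin{thm}[{\cite[Theorem 1.2 and \S 7]{Ren}}] \label{thm: Rennemo}
    (a) We have
    $$[\mu_-[\pt], \mu_+[C]] = [\mu_-[C], \mu_+[\pt]] = 1,$$
    and the other commutators of the four operators vanish.\\
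    (b) The maps $W \otimes \BQ[\mu_+[\pt], \mu_+[C]] \to \bigoplus_n H_*(C^{[n]})$ and $\AJ_*: W \to H_*(J)$ are isomorphisms.\\
    (c) Let $H^*(J) = \bigoplus_k D_kH^*(J)$ be the grading dual to $H_*(J) = \bigoplus_k \AJ_*W_k$. Then $P_kH^*(J) = \bigoplus_{l \le k} D_lH^*(J)$.
\end{thm}

Here $P_k$ is induced by the perverse truncation ${}^{\mathfrak p}\tau_{\le k + \dim B}$ of the derived pushforward of $\BQ$ from the relative compactified Jacobian $\mc J$ to $B$.

\subsubsection{Picard bundles}
The curves in our family are Gorenstein. Their torsion-free sheaves are therefore reflexive, and duality commutes with base change in flat families. Let $\mc F$ be the universal sheaf of degree $0$ on $\mc C \times_B \mc J$, normalized to be trivial along $x$. We write $\pi$ for any projection which forgets a factor $\mc C$.

For $n \ge 2g-1$, the sheaf $E_n := \pi_*\mc F(nx)$ is locally free of rank $n+1-g$, and $\AJ: \mc C^{[n]} \to \mc J$ is the bundle of lines in $E_n$ \cite{AK}. In particular, $\mc J$ is smooth. For $n \ge 2g$ the quotient $E_n/E_{n-1}$ is trivial, so $\omega = c_1(\mc O(1))$.

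\begin{defn}
    Let $E := R\pi_*\mc F$. For $k \ge 1$ we set $p_k := k!\,\ch_k(E) \in H^{2k}(J)$. The theta class is $\theta := -p_1$.
\end{defn}

Every line bundle $M$ on $C$ can be deformed to $\mc O((\deg M)x)$. By the normalization of $\mc F$, it follows that
\begin{equation} \label{eq: twist}
    \ch(R\pi_*(\mc F \otimes M)) = \ch(E) + \deg M \in H^*(J).
\end{equation}
Take $M$ to be the dualizing sheaf. Serre duality identifies the class of $R\pi_*(\mc F^\vee \otimes M)$ with $-E^\vee$, and so
\begin{equation} \label{eq: iota}
    \iota^*p_k = (-1)^{k+1}p_k.
\end{equation}

\subsection{The Hecke operator} \label{subsec: Hecke def}
Let $\mc Q := \Proj \Sym \mc F$, with projection $(\rho, b): \mc Q \to \mc C \times_B \mc J$ and tautological quotient line bundle $\mc L$. A point of $\mc Q$ is a sheaf $F$ together with a subsheaf of colength one. Over the locus in $\mc C$ which is smooth over $B$, the map $(\rho,b)$ is an isomorphism.

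On $\mc C \times_B \mc Q$ there is an exact sequence of $\mc Q$-flat sheaves
\begin{equation} \label{eq: universal}
    0 \to \mc K \to b^*\mc F \to (\rho,1)_*\mc L \to 0.
\end{equation}
The family $\mc K(x)$ defines a second morphism $a: \mc Q \to \mc J$. Near the section $x$, the sheaf $\mc K$ is the twist of the line bundle $b^*\mc F$ by the ideal of the graph of $\rho$. Its restriction to that section is therefore $\rho^*\mc O(-x)$, and we obtain
\begin{equation} \label{eq: normalization}
    \mc K(x) \cong a^*\mc F \otimes \pi^*\rho^*\mc O(-x).
\end{equation}

For $N \ge 2g$, twisting (\ref{eq: universal}) by $Nx$ and pushing forward gives an exact sequence of vector bundles on $\mc Q$:
\begin{equation} \label{eq: bundles}
    0 \to a^*E_{N-1} \otimes \rho^*\mc O(-x) \to b^*E_N \to \mc L \otimes \rho^*\mc O(Nx) \to 0.
\end{equation}
Let $\mc Y' \subset \mc Y$ be the bundles of lines in its first two terms. Thus $\mc Y'$ is the pullback of $\mc C^{[N-1]}$ along $a$, and $\mc Y$ is the pullback of $\mc C^{[N]}$ along $b$.

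\begin{lem} \label{lem: nested}
    The proper morphism $\mc Y' \to \mc C^{[N-1]} \times_B \mc C^{[N]}$ is a bijection onto $\mc C^{[N-1,N]}$. The scheme $\mc Q$ is irreducible and generically reduced, of dimension $\dim \mc J + 1$.
\end{lem}

\begin{proof}
    A point of $\mc Y'$ is, up to isomorphism, a chain $\mc O \subset F_- \subset F_+$ of torsion-free sheaves of rank one and degrees $0, N-1, N$. Duality matches these bijectively with chains of ideals of colengths $N-1$ and $N$. Hence $\mc Y'$ is irreducible of dimension $\dim \mc C^{[N]}$. As $\mc Y'$ is a $\BP^{N-1-g}$-bundle over $\mc Q$, the scheme $\mc Q$ is irreducible of the stated dimension. It is reduced on the nonempty open set where $\rho$ takes values in the smooth locus.
\end{proof}

\begin{defn} \label{defn: Hecke}
    The Hecke operator is $\Gamma := b_*a^*: H^*(J) \to H^{*-2}(J)$. We also define classes
    $$\ell := c_1(\mc L), \qquad \xi := \rho^*[x], \qquad \lambda := \ell + g\xi$$
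    in $H^2(Q)$.
\end{defn}

\subsection{Identities} \label{subsec: identities}

\begin{prop} \label{prop: identities}
    (a) We have $\xi^2 = \xi\ell = \xi\lambda = 0$. For all $\alpha \in H^*(J)$ we have $b_*(\xi\, a^*\alpha) = b_*(\xi\, b^*\alpha) = \alpha$.\\
    (b) We have $a^*\theta - b^*\theta = \lambda$. For all $k \ge 1$ we have $a^*p_k \equiv b^*p_k - \lambda^k$ modulo the ideal generated by $\xi$.\\
    (c) We have $b_*\lambda = g$, and $b_*\lambda^{k+1} = (k+1)p_k$ for all $k \ge 1$.
\end{prop}

\begin{proof}
    (a) Let $\Delta \subset C$ be a small disc around $x$. Then $\rho^{-1}(\Delta) = \Delta \times J$, and $\xi$ comes from $H^2_c(\Delta \times J)$. The product of $\xi$ with a class thus depends only on the restriction of that class to $\rho^{-1}(x) = J$. On this fiber $\xi$ and $\ell$ vanish, and $a$ and $b$ are both the identity. Finally, $b_*\xi = 1$, because the divisor $\rho^{-1}(x) \subset \mc Q$ is a section of $b$.

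    (b) We compute $\ch(R\pi_*\mc K)$ once from (\ref{eq: universal}) and once from (\ref{eq: normalization}). This gives
    $$b^*\ch(E) - e^{\ell} = (a^*\ch(E) - 1)(1 - \xi).$$
    Since $E$ has rank $1-g$, the component in $H^2(Q)$ reads $b^*p_1 - \ell = a^*p_1 + g\xi$. This is the first claim, and the second follows by reducing modulo $\xi$.

    (c) The fiber of $b$ over a line bundle $F$ is the curve itself, and $\mc L$ restricts to $F$ on it. As $F$ has degree $0$, we get $b_*\ell = 0$ and $b_*\lambda = g$. For $k \ge 1$ we have $\lambda^{k+1} = \ell^{k+1}$ by (a), and we compute its pushforward on an ambient surface.

    Embed $\mc C$ in a projective space over $B$. Since $C$ is locally planar, it lies on a smooth surface $S$ which is a complete intersection of hypersurfaces of large degree \cite{KA}. These extend to hypersurfaces containing $\mc C$. After shrinking $B$, we obtain a smooth projective family of surfaces $\mc S \supset \mc C$.

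    On $\mc S \times_B \mc J$, the sheaf $\mc F$ is a flat family of pure one-dimensional sheaves. It therefore has a resolution $0 \to V_1 \to V_0 \to \mc F \to 0$ by vector bundles of the same rank $r$. The scheme $\mc Q$ is the zero scheme of the map $V_1 \to \mc O(1)$ on the smooth variety $\Proj \Sym V_0$. By Lemma \ref{lem: nested} it is generically reduced of codimension $r$, so its class is $c_r(V_1^\vee \otimes \mc O(1))$. The projective bundle formula now gives
    \begin{equation} \label{eq: Segre}
        b_*\ell^{k+1} = \int_S c_{k+2}(V_1^\vee - V_0^\vee),
    \end{equation}
    where
    \begin{equation} \label{eq: exp}
        c(V_1^\vee - V_0^\vee) = \exp\Big(\sum_{j \ge 1} (j-1)!\,\ch_j(\mc F)\Big) \in H^*(S \times J).
    \end{equation}

    The class $\ch(\mc F)$ vanishes on $(S \setminus C) \times J$, and $H^j(S, S \setminus C) \cong H_{4-j}(C)$. Hence
    $$\ch(\mc F) = [C] \otimes u + v, \qquad u \in H^*(J), \quad v \in H^{\ge 3}(S) \otimes H^*(J).$$
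    Restrict this equation to a general hyperplane section of $S$. It meets $C$ transversely in smooth points $y$, and each line bundle $\mc F|_{\{y\} \times J}$ deforms to the trivial bundle $\mc F|_{\{x\} \times J}$. We find that $u = 1$.

    The only nonlinear term in (\ref{eq: exp}) is therefore $[C]^2/2$. For $k \ge 1$ it does not contribute to (\ref{eq: Segre}), and so
    $$b_*\ell^{k+1} = (k+1)!\int_S \ch_{k+2}(\mc F).$$
    For the same reason, $\ch(E) = \int_S \ch(\mc F)\td(S)$ differs from $\int_S \ch(\mc F)$ by a constant. Thus $\int_S \ch_{k+2}(\mc F) = p_k/k!$, as required.
\end{proof}

The first equation in (b) and the projection formula give
\begin{equation} \label{eq: ad}
    \big((\ad \theta)^j\,\Gamma\big)(\alpha) = (-1)^j\, b_*(\lambda^j a^*\alpha) \qquad (j \ge 0).
\end{equation}

\section{The grading operator} \label{sec: grading}
In \S \ref{subsec: proof of operator} we express Rennemo's operators in terms of $\Gamma$ and deduce Theorem \ref{thm: operator}. We apply the result to the classes $p_k$ in \S \ref{subsec: tautological}.

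\subsection{Proof of Theorem \ref{thm: operator}} \label{subsec: proof of operator}

\begin{prop} \label{prop: number operator}
    Let $N \ge 2g$, and let $T$ be the endomorphism of $H^*(C^{[N]})$ transpose to $N - \mu_+[\pt]\mu_-[C]$. Then $T \circ \epsilon_N = \epsilon_N \circ \mathbf D$.
\end{prop}

\begin{proof}
    We have $T = N - f_{+*}f_-^*i^*$ and $i^*\epsilon_N = \epsilon_{N-1}$. By Lemma \ref{lem: nested}, we may compute $f_{+*}f_-^*$ on $\mc Y'$ in place of $\mc C^{[N-1,N]}$. Write $\omega$ also for the class on $Y$ pulled back from $C^{[N]}$.

    By (\ref{eq: bundles}), the divisor $\mc Y' \subset \mc Y$ is the zero locus of a map $\mc O(-1) \to \mc L \otimes \rho^*\mc O(Nx)$. Its class on $Y$ is therefore
    $$\omega + \ell + N\xi = \omega + \lambda + (N-g)\xi.$$
    The twist in the first term of (\ref{eq: bundles}) shows that $f_-^*\omega = \omega - \xi$ on $Y'$. Hence $f_{+*}f_-^*\epsilon_{N-1}(\omega^j\alpha)$ is the pushforward along $Y \to C^{[N]}$ of
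    \begin{multline*}
        \big(\omega + \lambda + (N-g)\xi\big)(\omega - \xi)^j\, a^*\alpha \\
        = \big(\omega^{j+1} + \omega^j\lambda + (N-g-j)\,\omega^j\xi\big)\,a^*\alpha,
    \end{multline*}
    where we used $\xi^2 = \xi\lambda = 0$. The map $\mc Y \to \mc C^{[N]}$ is the base change of $b$ to a projective bundle. By Proposition \ref{prop: identities}(a) and (\ref{eq: ad}), the pushforward is the image under $\epsilon_N$ of
    $$\omega^{j+1}\Gamma\alpha - \omega^j[\theta,\Gamma]\alpha + (N-g-j)\,\omega^j\alpha.$$
    This is $(N - \mathbf D)(\omega^j\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: operator}]
    By Theorem \ref{thm: Rennemo} we have
    \begin{equation} \label{eq: Fock}
        H_*(C^{[N]}) = \bigoplus_{r+s+k = N} \mu_+[\pt]^r\mu_+[C]^sW_k,
    \end{equation}
    and $N - \mu_+[\pt]\mu_-[C]$ acts on the displayed summand by $s+k$.

    (a) Let $w \in W_k$, choose $N \ge \max(k,2g)$, and put $z := \mu_+[\pt]^{N-k}w$. Then $\AJ_*z = \AJ_*w$ and $\omega \cap z = \mu_+[\pt]\mu_-[\pt]z = 0$. For $\alpha \in H^*(J)$, pair the identity $T\epsilon_N(\alpha) = \epsilon_N(\mathbf D\alpha)$ with $z$. We get
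    $$k\,\langle \alpha, \AJ_*w \rangle = \langle (g + [\theta,\Gamma])\alpha, \AJ_*w \rangle.$$
    The left side is $\langle D\alpha, \AJ_*w\rangle$, and the classes $\AJ_*w$ span $H_*(J)$.

    (b) Fix $n$ and a cohomological degree $j$. For $N$ large, $\epsilon_N$ is bijective in degree $j$ by the projective bundle formula. It then identifies $\mathbf D$ with $T$ in that degree, which proves the first assertion.

    By Theorem \ref{thm: Rennemo}(b), the map $\mu_+[\pt]^{N-n}: H_j(C^{[n]}) \to H_j(C^{[N]})$ is injective. Its image is the sum of the terms of (\ref{eq: Fock}) with $s+k \le n$. Dually, the restriction $H^j(C^{[N]}) \to H^j(C^{[n]})$ is surjective, and its kernel is the sum of the eigenspaces of $T$ with eigenvalue greater than $n$. Since $\epsilon_n$ is $\epsilon_N$ followed by this restriction, we are done.
\end{proof}

\subsection{Tautological classes} \label{subsec: tautological}
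Given positive integers $k_1, \ldots, k_r$ and a subset $I \subset \{1, \ldots, r\}$, we write $k_I := \sum_{j \in I} k_j$.

\begin{prop} \label{prop: tautological}
    We have
    $$D(p_{k_1} \cdots p_{k_r}) = \sum_{I \ne \emptyset} (-1)^{|I|-1}(k_I + 1)\, p_{k_I} \prod_{j \notin I} p_{k_j}.$$
    In particular, $p_k \in D_{k+1}H^{2k}(J)$, and the equations (\ref{eq: intro}) hold.
\end{prop}

\begin{proof}
    By Theorem \ref{thm: operator}(a) and (\ref{eq: ad}), we have $D\alpha = g\alpha - b_*(\lambda\, a^*\alpha)$. Since $\lambda\xi = 0$, Proposition \ref{prop: identities}(b) gives
    $$\lambda\, a^*(p_{k_1} \cdots p_{k_r}) = \lambda \prod_{j=1}^r (b^*p_{k_j} - \lambda^{k_j}).$$
    Expand the product and apply Proposition \ref{prop: identities}(c). The term with $I = \emptyset$ cancels $g\alpha$.
\end{proof}

This operator can be diagonalized explicitly. The result is not needed for the main theorem, but it describes the $D$-grading completely on the subring generated by the $p_k$.

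Let $\phi(z) = \sum_{k \ge 1} \phi_kz^k$ be a series with indeterminate coefficients. Put
$$\psi_k := \frac{1}{k+1}\,[z^k]\,e^{(k+1)\phi(z)},$$
where $[z^k]$ extracts a coefficient. Then $\psi_k - \phi_k$ is a polynomial in $\phi_1, \ldots, \phi_{k-1}$ without constant term. We may thus regard $G := \exp(\sum_k \phi_kp_k)$ as a polynomial in the $\psi_k$ with coefficients in $H^*(J)$. Define
$$\langle k_1, \ldots, k_r \rangle := \frac{\partial^r G}{\partial \psi_{k_1} \cdots \partial \psi_{k_r}}\Big|_{\psi = 0}.$$

\begin{prop} \label{prop: eigenvectors}
    The class $\langle k_1, \ldots, k_r \rangle$ is $D$-homogeneous of degree $\sum_j (k_j+1)$. We have
    $$p_{k_1} \cdots p_{k_r} = \sum_{\{I_1, \ldots, I_s\}} \ \prod_{t=1}^s (k_{I_t}+1)^{|I_t|-1} \cdot \langle k_{I_1}, \ldots, k_{I_s} \rangle,$$
    where the sum is over the partitions of the set $\{1, \ldots, r\}$.
\end{prop}

\begin{proof}
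    Let $w := ze^{-\phi(z)}$ and $w' := dw/dz$. Lagrange inversion gives
    $$z = w + \sum_k \psi_kw^{k+1}.$$
    Apply the derivation $\delta := \sum_k (k+1)\psi_k\,\partial/\partial\psi_k$ to the coefficients of this identity of series in $z$. Since $1 + \sum_k (k+1)\psi_kw^k = 1/w'$, we obtain
    $$0 = \delta(w)/w' + w\,(1/w' - 1).$$
    As $\delta(w) = -w\,\delta(\phi)$, this says that $\delta(\phi) = 1 - w'$. In other words,
    $$\delta(\phi_k) = (k+1)\,[z^k]\,(1 - e^{-\phi(z)}).$$
    On the other hand, the generating function form of Proposition \ref{prop: tautological} is
    $$DG = G \cdot \sum_k (k+1)\,p_k\,[z^k]\,(1 - e^{-\phi(z)}).$$
    Hence $DG = \delta G$, which is the first claim.

    The second claim is the chain rule for $\partial^rG/\partial\phi_{k_1} \cdots \partial\phi_{k_r}$ at the origin. Indeed, the value there of $(\prod_{j \in I} \partial/\partial\phi_{k_j})\psi_k$ is $(k+1)^{|I|-1}$ if $k = k_I$, and zero otherwise.
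\end{proof}

\begin{rmk}
    We have $p_k = \langle k \rangle$ and
    $$p_1^2 = \langle 1,1 \rangle + 3\langle 2 \rangle, \qquad p_1^3 = \langle 1,1,1 \rangle + 9\langle 2,1 \rangle + 16\langle 3 \rangle.$$
    The coefficients $3$ and $16$ count the minimal factorizations of a $3$-cycle and a $4$-cycle into transpositions. They occur in the same way in the cohomology ring of the Hilbert scheme of points in the plane \cite{LS}.
\end{rmk}

\section{Dimension bounds} \label{sec: bounds}
So far the singularities of $C$ have not entered our formulas. In \S \ref{subsec: range} we bound the cohomological degrees which occur in $D_kH^*(J)$ in terms of $m$. In \S \ref{subsec: nilpotence} we use this to determine which powers of $\lambda$ vanish.

\subsection{Proof of Theorem \ref{thm: multiplicity}(a)} \label{subsec: range}
Put $c := 2 - 2/m$, so that $1 \le c < 2$.

\begin{prop} \label{prop: range}
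    If $D_nH^j(J) \ne 0$, then $n \le j \le cn$.
\end{prop}

\begin{proof}
    The stalks of a perverse sheaf on $B$ vanish in degrees below $-\dim B$. Hence $\Gr^P_nH^j(J) = 0$ for $j < n$, and the lower bound follows from Theorem \ref{thm: Rennemo}(c).

    For the upper bound, let $C^\circ := C \setminus \{x\}$ and $U := (C^\circ)^{[n]}$. Then $U$ is the complement of $i(C^{[n-1]})$ in $C^{[n]}$. Analytically locally, the embedding $i$ is the product of a fixed space with the inclusion of a smooth divisor in a manifold (see the proof of \cite[Lemma 2.1]{Ren}). The Thom isomorphism therefore gives an exact sequence
    $$H_j(U) \to H_j(C^{[n]}) \xrightarrow{\mu_-[\pt]} H_{j-2}(C^{[n-1]}).$$
    Since $\mu_-[\pt]$ kills $W_n$, it is enough to show that $H^j(U) = 0$ for $j > cn$.

    Consider the Hilbert--Chow morphism $h: U \to \Sym^nC^\circ$. It is proper, and its target is affine. Suppose that exactly $s$ of the points of a cycle, counted with multiplicity, are singular points of $C$. By Lemma \ref{lem: punctual} below, the fiber of $h$ over this cycle has dimension at most $cs/2$.

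    Hence $R^qh_*\BQ$ is supported on the closed set of cycles with at least $s := \lceil q/c \rceil$ singular points. This set is affine of dimension at most $n-s$, and it is empty if $s > n$. By Artin vanishing, $H^r(\Sym^nC^\circ, R^qh_*\BQ)$ can be nonzero only if $0 \le r \le n-s$. In that case
    $$r + q \le (n-s) + cs \le cn.$$
    The Leray spectral sequence completes the proof.
\end{proof}

The count by Jordan type in the next proof is a standard one; compare \cite{Bar} and \cite{Luan}.

\begin{lem} \label{lem: punctual}
    For every $y \in C$, the space of length $n$ subschemes of $C$ supported at $y$ has dimension at most $n - n/m$.
\end{lem}

\begin{proof}
    Write the completed local ring at $y$ as $\BC[[u,v]]/(f)$. Choose the coordinates so that $f(0,v)$ has order $\operatorname{mult}_yC \le m$. Consider the pairs $(t,I)$, where $t \in \BA^1$ and $I \subset \BC[[u,v]]$ is an ideal of colength $n$ containing $f(tu,v)$. They form a scheme which is projective over $\BA^1$, and its fibers over $t \ne 0$ are copies of the space in question. By upper semicontinuity of fiber dimension, it suffices to bound the space of colength $n$ ideals containing $v^m$.

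    That space is the quotient, by a free action of $\mathrm{GL}_n$, of the space of triples $(X,Y,e)$. Here $X$ and $Y$ are commuting nilpotent $n \times n$ matrices with $Y^m = 0$, and $e$ is a cyclic vector. Fix the Jordan type of $Y$, and let $r \ge n/m$ be its number of blocks. Let $A$ be the algebra of matrices commuting with $Y$.

    The conjugacy class of $Y$ has dimension $n^2 - \dim A$. The quotient of $A$ by its radical is a product of matrix algebras whose sizes add up to $r$. The nilpotent elements therefore have codimension $r$ in $A$. So the triples of this type form a space of dimension at most $n^2 - r + n$, and its quotient has dimension at most $n-r$.
\end{proof}

Since $p_{m-1} \in D_mH^{2m-2}(J)$, the next statement finishes the proof of Theorem \ref{thm: multiplicity}(a).

\begin{cor} \label{cor: pk}
    For $k \ge 1$, we have $p_k \ne 0$ if and only if $k \le m-1$.
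\end{cor}

\begin{proof}
    Suppose $p_k \ne 0$. Propositions \ref{prop: tautological} and \ref{prop: range} give $2k \le c(k+1)$, which is the inequality $k+1 \le m$.

    For the converse, we have $p_1 \ne 0$ because $b_*(a^*\theta - b^*\theta) = g$. We may thus assume that $m \ge 3$, so that $C$ has a point $y$ of multiplicity $m$. Let $F \in J$ be the pushforward of a line bundle on the normalization of $C$. Its fiber at $y$ has dimension $m$, so the fiber of $Q \to C \times J$ over $(y,F)$ is $\BP^{m-1}$. On this fiber $b^*p_k$ and $\xi$ vanish, and $\lambda$ is the hyperplane class. By Proposition \ref{prop: identities}(b), the restriction of $a^*p_k$ is $-\lambda^k$. This is nonzero for $k \le m-1$.
\end{proof}

\subsection{Nilpotence} \label{subsec: nilpotence}
By Corollary \ref{cor: pk} we have $b_*\lambda^m \ne 0$ and $b_*\lambda^{m+1} = 0$. To control $D$ on classes which are not tautological, we need the second statement before pushing forward.

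\begin{prop} \label{prop: nilpotence}
    We have $\lambda^{m+1} = 0$ in $H^*(Q)$. Consequently, $(\ad\theta)^{m+1}\,\Gamma = 0$.
\end{prop}

\begin{proof}
    We first show that $\ell^m$ vanishes on $\rho^{-1}(y)$ for every $y \in C$. Let $r := \operatorname{mult}_yC$. A general element of the maximal ideal at $y$ defines a Cartier divisor $Z \subset C$ of length $r$ supported at $y$. The sheaf $V := \pi_*(\mc F|_{Z \times J})$ is locally free of rank $r$, with class $E - R\pi_*\mc F(-Z)$. By (\ref{eq: twist}), its rational Chern classes vanish. On $\rho^{-1}(y)$ the line bundle $\mc L$ is a quotient of $b^*V$, so there we have
    $$\ell^r = c_r(b^*V^\vee \otimes \mc L) = 0.$$

    Now choose a smooth affine open subset $C' \subset C$ containing $x$. Then $\rho^{-1}(C') = C' \times J$, and the complement of this open set is a finite disjoint union of fibers of $\rho$. Hence $\ell^m$ is the image of a class in
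    $$H^*_c(C' \times J) = \big(H^1_c(C') \oplus H^2_c(C')\big) \otimes H^*(J).$$
    The restriction of $\ell$ to $C' \times J$ lies in $H^1(C') \otimes H^1(J)$, because $H^2(C') = 0$ and $\mc L$ is trivial over $x$. It follows that $\lambda^{m+1} = \ell^{m+1}$ comes from $H^2_c(C') \otimes H^*(J)$. That is, $\lambda^{m+1} = \xi\, b^*\alpha$ for some $\alpha \in H^*(J)$.

    By Proposition \ref{prop: identities} and Corollary \ref{cor: pk}, we have
    $$\alpha = b_*\lambda^{m+1} = (m+1)p_m = 0.$$
    The last assertion follows from (\ref{eq: ad}).
\end{proof}

\section{Splittings and multiplicativity} \label{sec: mult}
We now combine the formulas of \S \ref{sec: grading} with the bounds of \S \ref{sec: bounds}. Rennemo's question is settled in \S \ref{subsec: proof of main}, and \S \ref{subsec: Lefschetz} contains the comparison with the Lefschetz splitting.

\subsection{Proof of Theorem \ref{thm: main}} \label{subsec: proof of main}

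\begin{proof}[Proof of Theorem \ref{thm: main}]
    Condition (e) says that $m = 2$. In that case Proposition \ref{prop: range} gives (d). Clearly (d) implies (a) and (c), and (a) implies (b) because $\theta \in D_2H^*(J)$.

    By Corollary \ref{cor: pk}, it remains to show that each of (b) and (c) forces $p_2 = 0$. Recall from Proposition \ref{prop: tautological} that
    $$D(\theta^2) = 4\theta^2 - 3p_2.$$
    Under (b), the conclusion is immediate. Under (c), the operator $D$ commutes with $\iota^*$. By (\ref{eq: iota}) we have $\iota^*\theta = \theta$ and $\iota^*p_2 = -p_2$. Applying $\iota^*$ to the equation above then gives $D(\theta^2) = 4\theta^2 + 3p_2$, so again $p_2 = 0$.
\end{proof}

\begin{rmk}
    The difference $\Gamma - \iota^*\Gamma\iota^*$ is the analogue of the Pontryagin product with the Ceresa cycle, and it vanishes exactly when $m = 2$. Indeed, if it vanishes, then Theorem \ref{thm: operator}(a) gives condition (c). Conversely, under (d), both $\Gamma$ and $\iota^*\Gamma\iota^*$ complete the pair $(\theta, D-g)$ to an $\mathfrak{sl}_2$-triple, and such a completion is unique.
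\end{rmk}

\subsection{Proof of Theorem \ref{thm: multiplicity}(b)} \label{subsec: Lefschetz}
The \textit{Lefschetz filtration} is the unique finite decreasing filtration $L^\bullet$ of $H^*(J)$ such that $\theta L^k \subset L^{k+2}$ for all $k$ and the maps $\theta^k: \Gr_L^{g-k} \to \Gr_L^{g+k}$ are bijective for all $k \ge 0$. The main theorem of \cite{Yuan} states that it is opposite to the perverse filtration:
$$H^*(J) = P_kH^*(J) \oplus L^{k+1} \quad \text{for all } k.$$
The Lefschetz splitting is given by $H_{(k)} := P_kH^*(J) \cap L^k$. Cup product with $\theta$ raises the perverse filtration by at most two, since $\theta$ extends to $\mc J$. Hence $\theta H_{(k)} \subset H_{(k+2)}$, and the maps $\theta^k: H_{(g-k)} \to H_{(g+k)}$ are bijective.

\begin{lem} \label{lem: unique}
    Let $H^*(J) = \bigoplus_k H'_k$ be a multiplicative grading which is compatible with cohomological degree and splits the perverse filtration. Then $H'_k = H_{(k)}$ for all $k$.
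\end{lem}

\begin{proof}
    By Proposition \ref{prop: range}, we have $\Gr^P_kH^2(J) = 0$ for $k \ne 2$. Thus $\theta \in H'_2$, and $\theta H'_k \subset H'_{k+2}$. The maps $\theta^k: H'_{g-k} \to H'_{g+k}$ are bijective, because this holds on $\Gr^P$. By the uniqueness of $L^\bullet$ we have $\bigoplus_{l \ge k} H'_l = L^k$. Intersecting with $P_k$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: multiplicity}(b)]
    Both gradings split the perverse filtration. We can therefore write $D = D^{(0)} + \sum_{s \ge 1} D^{(s)}$, where $D^{(s)}$ has degree $-s$ for the Lefschetz splitting. Let $\Gamma^{(s)}$ be the component of $\Gamma$ of degree $-s-2$. By Theorem \ref{thm: operator}(a), we have
    $$D^{(s)} = [\theta, \Gamma^{(s)}] \qquad (s \ge 1).$$

    The pair $(\theta, D^{(0)} - g)$ extends to an $\mathfrak{sl}_2$-triple, which acts on $\End H^*(J)$. In a finite-dimensional representation, the $(m+1)$-st power of the raising operator is injective on vectors of weight at most $-m-1$. By Proposition \ref{prop: nilpotence} and the homogeneity of $\theta$, it kills each $\Gamma^{(s)}$. Hence $\Gamma^{(s)} = 0$ and $D^{(s)} = 0$ for $s \ge m-1$.

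    It remains to show that the other terms are nonzero. For $j \ge 1$ we have $p_j \in P_{j+1}H^{2j}(J)$, while $P_jH^{2j}(J) = 0$ by Proposition \ref{prop: range}. Thus $p_j \in H_{(j+1)}$. Proposition \ref{prop: tautological} gives
    $$D(p_1^{s+1}) = \sum_{j=1}^{s+1} (-1)^{j-1}\binom{s+1}{j}(j+1)\,p_1^{s+1-j}p_j.$$
    The class $p_1^{s+1}$ lies in $H_{(2s+2)}$, and the $j$-th summand lies in $H_{(2s+3-j)}$. Therefore
    $$D^{(s)}(p_1^{s+1}) = (-1)^s(s+2)\,p_{s+1}.$$
    By Corollary \ref{cor: pk}, this is nonzero for $0 \le s \le m-2$.
\end{proof}

\begin{example}
    Let $C$ be a rational curve whose only singularity is $v^3 = u^5$. Kivinen \cite{Kiv} splits the perverse filtration in a third way, using the gap filtration, and works out this case explicitly. In our notation, $H^4(J)$ has basis $\theta^2, p_2$, and $P_3H^4(J)$ is spanned by $p_2$. The complement to this line is spanned by
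    $$\theta^2, \qquad \theta^2 - 3p_2, \qquad \theta^2 + p_2$$
    for the multiplicative splitting, the $D$-grading, and Kivinen's splitting, respectively. So the three splittings are pairwise distinct, and they remain so if any of them is replaced by its image under $\iota^*$.
\end{example}

\end{document}
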